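\documentclass[12pt]{amsart}
\usepackage{amssymb,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\mf}{\mathfrak}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spl}{\mathfrak{sl}}
\newcommand{\cn}{\mathcal{N}}

\begin{document}

\title[Relative invariants and Levi-fixed vectors]{Relative invariants and the action of the longest restricted Weyl element on Levi-fixed vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_0$ be a non-compact real simple Lie group and let $L_0$ be the centralizer of a Cartan subspace. For any finite dimensional irreducible representation $V$, the longest element of the restricted Weyl group acts as an involution on $V^{L_0}$. Smilga asked when this involution is non-trivial. We determine its eigenvalues for every $V$ when $G_0$ is a real form of an orthogonal or an exceptional group, where the general answer was so far conjectural, and when $G_0=SU(p,q)$. The proofs use products of relative invariants of $L_0$ and their factorization into primes.
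\end{abstract}
\maketitle

\section{Introduction}

Let $\mf g_0$ be a non-compact real simple Lie algebra and let $\mf a_0\subset\mf g_0$ be a Cartan subspace. We drop the subscript to denote complexification. Let $G$ be the simply connected group with Lie algebra $\mf g$ and let $L\subset G$ be the centralizer of $\mf a$, a connected Levi subgroup. The longest element of the restricted Weyl group determines a coset $wL$ in the normalizer of $L$.

Let $V_\lambda$ be the irreducible $G$-module with highest weight $\lambda$. Then $w$ acts on $V_\lambda^L$ as an involution, which depends only on the coset. Denote its set of eigenvalues by $\Sigma(\lambda)\subset\{\pm1\}$. We call $\lambda$ {\it null}, {\it pure} or {\it mixed} according as $\Sigma(\lambda)$ has $0$, $1$ or $2$ elements. The eigenvalue of a pure weight is its {\it sign}. A weight outside the root lattice $Q$ is null.

Smilga \cite[Problem 1.1]{survey} posed the problem of characterizing the representations for which $w$ acts non-trivially on $V_\lambda^L$, that is, for which $-1\in\Sigma(\lambda)$. The motivation comes from affine geometry. He proved in \cite{affine} that an irreducible real representation with this property carries a proper affine action of a non-abelian free group whose linear part is Zariski dense.

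When $\mf g_0$ is quasi-split, $L$ is a maximal torus and the problem was solved by Le Floch and Smilga \cite{ls}. We recall the part of their result that we need in the Appendix. For general $\mf g_0$, Smilga determined the null weights in \cite{levi}. In \cite{rankone} he solved the problem for $\so(1,q)$ and gave an algorithm which decides any single instance. For the real forms of the orthogonal and the exceptional Lie algebras he proposed a conjectural answer, supported by computer experiments, in \cite{conj}.

We solve the problem for all the algebras considered in \cite{conj}, and also for $\mf{su}(p,q)$. Our lists are derived independently of the tables in \cite{conj}, and we have not compared them entry by entry.

Consider first $\mf g_0=\so(p,q)$, and put $N=p+q$. A weight with non-integral coordinates is null. Any other dominant weight $\lambda$ will be regarded as a Young diagram, its last coordinate being replaced by the absolute value. Let $\lambda^\dagger$ be obtained by changing the length $i$ of the first column to $N-i$.

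Call a diagram {\it admissible} if it has an even number of boxes and no column longer than $2p$. Call a column {\it short} if its length is less than $2p$. An admissible diagram is {\it special} if it has at most one short column, or if its short columns have a common length $i$ and one of the following holds:

(a) $i\in\{1,2p-1\}$;

(b) $i\in\{2,2p-2\}$ and there are exactly two short columns;

(c) $i=p=2$.

\noindent
Let $d(\mu)$ be the number of boxes in the columns of even length of a diagram $\mu$, and set
\[
\sigma(\mu)=\begin{cases}
\emptyset&\text{if $\mu$ is not admissible},\\
\{(-1)^{d(\mu)/2}\}&\text{if $\mu$ is special},\\
\{\pm1\}&\text{otherwise}.
\end{cases}
\]
Our results are the following three theorems.

\begin{theorem}\label{orthogonal}
Let $\mf g_0=\so(p,q)$ with $p\geq1$ and $q\geq p+3$. Then $\Sigma(\lambda)=\sigma(\lambda)\cup\sigma(\lambda^\dagger)$.
\end{theorem}

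\begin{theorem}\label{unitary}
Let $\mf g_0=\mf{su}(p,q)$ with $p\geq1$ and $q\geq p+2$. Write a dominant $\lambda\in Q$ as $(\alpha_1,\alpha_2,\ldots,-\beta_2,-\beta_1)$, where $\alpha,\beta$ are partitions of the same size. Then $\lambda$ is null if and only if $\alpha$ or $\beta$ has a column longer than $2p$.

Suppose that $\lambda$ is not null. If both $\alpha$ and $\beta$ have a short column, then $\lambda$ is mixed. If one of them has no short column, then $\Sigma(\lambda)$ is the set attached to the other as a weight of $\spl(2p,\br)$, which is given in the Appendix.
\end{theorem}

We number the simple roots as in \cite{bourbaki} and write $\lambda=\sum c_i\varpi_i$ in terms of the fundamental weights. For $\so^*(2n)$ we take the simple roots of $L$ to be those numbered $1,3,\ldots,2\lfloor n/2\rfloor-1$.

\begin{theorem}\label{remaining}
Let $\mf g_0$ be one of the algebras in the table below. Then no dominant weight in $Q$ is null. The pure weights are those which are pure for the split form of $\mf g$, with the same signs, together with those in the table, where $x,y\geq0$ are integers.
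\end{theorem}

\begin{center}
\begin{tabular}{lll}
\toprule
$\mf g_0$ & further pure weights & sign\\
\midrule
$\so^*(10)$ & $4x\varpi_4,\ 4x\varpi_5$ & $+1$\\
$\so^*(12)$ & $x\varpi_2,\ 2x\varpi_5$ & $(-1)^x$\\
$\so^*(2n),\ n\geq7$ & none & \\
E III & $3x\varpi_1,\ 3x\varpi_6$ & $+1$\\
E IV & $3x\varpi_i+y\varpi_4,\ i\in\{1,3,5,6\}$ & $(-1)^{c_3+c_4+c_5}$\\
E VI, E IX & none & \\
E VII & $x\varpi_1$ & $(-1)^x$\\
F II & all $\lambda$ with $c_3c_4=0$ & $(-1)^{c_1+c_2+c_3}$\\
\bottomrule
\end{tabular}
\end{center}
\medskip

Recall that $\so^*(6)\cong\mf{su}(1,3)$ and $\so^*(8)\cong\so(2,6)$. Together with \cite{ls}, the theorems therefore cover every non-compact real simple Lie algebra except $\spl(n,\mathbb H)$ with $n\geq3$ and $\mf{sp}(p,q)$ with $p+q\geq3$. We do not treat these two families.

The method is related to the work of Paul, Raghavan and Sankaran \cite{prs} on Borel--de Siebenthal discrete series. They work with the expansion of a representation along an orbit in symmetric powers of the conormal bundle. They then multiply by powers of a relative invariant of a Levi subgroup, which adjusts the central character of a Levi type and leaves its semisimple part unchanged.

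We apply a version of this expansion to finite dimensional representations, and we also use relative invariants. A product of relative invariants whose characters cancel lies in $V_\lambda^L$. By unique factorization it is an eigenvector of $w$ only if $w$ permutes its prime factors, and this produces mixed weights. In the other direction, the expansion along an $L$-orbit restricts the possible eigenvalues, and this produces the infinite pure families for E IV, E VII and F II. The multiplicativity of $\Sigma$ in Lemma \ref{product}(i) goes back to \cite{ls}, and the passage to a subgroup containing $L$ and $w$ is used in \cite{rankone}.

We refer to \cite{helgason} for restricted root systems and to \cite{gw} for classical invariant theory.

\begin{center}{\bf List of Notations}\end{center}
\begin{tabular}{ll}
$L$, $\mf l$ & the centralizer of $\mf a$ in $G$, and its Lie algebra.\\
$w$ & a representative of the longest restricted Weyl element.\\
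$\Sigma(\lambda)$ & the set of eigenvalues of $w$ on $V_\lambda^L$.\\
$\mathcal R$ & $\bigoplus_\lambda V_\lambda$ with the Cartan product.\\
$\eta_i$ & the weight $(1^i,0,\ldots,0)$ of an orthogonal Lie algebra.\\
$\eta_n^\pm$ & the weights $(1,\ldots,1,\pm1)$ of $\so_{2n}$.\\
$\cn$ & the normal space to an $L$-orbit in a flag variety.
\end{tabular}

\section{Relative invariants}

\subsection{Products}
The algebra $\mathcal R=\bigoplus_\lambda V_\lambda$ is the algebra of invariants of a maximal unipotent subgroup in $\bc[G]$. As $G$ is simply connected, it is a unique factorization domain whose units are the non-zero constants \cite{pv}.

A {\it relative invariant} of degree $\lambda$ is a non-zero $f\in V_\lambda$ such that $\bc f$ is $L$-stable. Factors of a homogeneous element are homogeneous, so every non-zero element of a fundamental module is prime. Since $L$ is connected, the prime factors of a relative invariant are relative invariants.

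\begin{lemma}\label{product}
(i) $\Sigma(\lambda)\Sigma(\mu)\subset\Sigma(\lambda+\mu)$. In particular, the sum of a mixed weight and a non-null weight is mixed.

(ii) Suppose that $f_1\cdots f_k\in V_\lambda^L$, where the $f_j$ are prime. If $w$ does not permute the lines $\bc f_1,\ldots,\bc f_k$, counted with multiplicity, then $\lambda$ is mixed.
\end{lemma}
\begin{proof}
For (i), multiply eigenvectors in the domain $\mathcal R$. In (ii), unique factorization shows that $f_1\cdots f_k$ is not an eigenvector of $w$.
\end{proof}

\subsection{Subgroups}\label{subgroups}
Let $H\subset G$ be a connected reductive subgroup containing $L$ and $w$. Then $\Sigma(\lambda)$ is the union of the corresponding sets for the $H$-constituents of $V_\lambda$. Every $H$-dominant extremal weight of $V_\lambda$ is the highest weight of a constituent. Constituents are also {\it additive}: if $\mu$ occurs in $V_\lambda$ and $\mu'$ in $V_{\lambda'}$, then the product of highest weight vectors shows that $\mu+\mu'$ occurs in $V_{\lambda+\lambda'}$.

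A closed subsystem of the restricted roots whose Weyl group contains the longest element defines such an $H$. We shall use the following ones.
\begin{center}
\begin{tabular}{lll}
\toprule
$\mf g_0$ & subsystem & $\mf h_0$\\
\midrule
E III & $C_2\subset BC_2$ & $\so(2,8)\oplus\mf u(1)$\\
E VI & $B_4\subset F_4$ & $\so(4,8)\oplus\mf{su}(2)$\\
E VII & $C_2\times C_1\subset C_3$ & $\so(2,10)\oplus\spl(2,\br)$\\
E IX & $B_4\subset F_4$ & $\so(4,12)$\\
F II & $C_1\subset BC_1$ & $\so(1,8)$\\
\bottomrule
\end{tabular}
\end{center}
\medskip

Choose a positive system compatible with that of the restricted roots, so that $L$ is a standard Levi subgroup. After multiplication by an element of $L$, $w$ normalizes the maximal torus and reverses the positive roots of $L$ as well as the remaining ones. It then represents the longest element of the Weyl group of $G$. This gives the next lemma.

\begin{lemma}\label{monotone}
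If two real forms of $\mf g$ have standard Levi subgroups $L_1\supset L_2$, then $\Sigma_1(\lambda)\subset\Sigma_2(\lambda)$ for all $\lambda$. In particular, a non-null weight which is pure for the split form is pure, with the same sign. \hfill$\Box$
\end{lemma}

We also note that $\Sigma(\lambda)$ is unchanged when $V_\lambda$ is replaced by its dual.

\subsection{Expansion along an orbit}

\begin{lemma}\label{normal}
Let $P\subset G$ be a parabolic subgroup containing the representative $w$. Let $E$ be the irreducible quotient of the $P$-module $V_\lambda$ and let $\cn=\mf g/(\mf l+\mf p)$. Then every element of $\Sigma(\lambda)$ is an eigenvalue of $w$ on
$\bigoplus_{k\geq0}(E\otimes S^k(\cn^*))^{L\cap P}$.
\end{lemma}
\begin{proof}
Regard an eigenvector $v\in V_\lambda^L$ as a section of $G\times_PE$. Let $v_k\in E\otimes S^k((\mf g/\mf p)^*)$ be its first non-zero Taylor term at the identity coset. Then $v_k$ is fixed by $L\cap P$ and is an eigenvector of $w$ with the same eigenvalue as $v$. For $X\in\mf l$, the term of order $k-1$ in the equation $Xv=0$ says that the derivative of $v_k$ in the direction $X$ vanishes. Hence $v_k\in E\otimes S^k(\cn^*)$.
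\end{proof}

\section{Proofs of Theorems \ref{orthogonal} and \ref{unitary}}

Put $m=q-p$ and write $\bc^N=\bc^{2p}\oplus\bc^m$, where $\bc^m$ is the kernel of $\mf a$. Let $e_{\pm1},\ldots,e_{\pm p}$ be a weight basis of $\bc^{2p}$. We may assume that $we_a=e_{-a}$ for all $a$. For a non-empty $I\subset\{\pm1,\ldots,\pm p\}$ let $e_I$ be the exterior product of the $e_a$, $a\in I$.

\medskip\noindent
{\it Proof of Theorem \ref{orthogonal}.}
Here $\mf l=\so_2^{\,p}\oplus\so_m$ with $m\geq3$. Conjugating by a reflection of $\bc^m$, we may suppose that the last coordinate of $\lambda$ is non-negative. We regard $e_I$ as an element of $\mathcal R$, using $\Lambda^i\cong\Lambda^{N-i}$ if $|I|>N/2$ and the projection to $V_{\eta^+_{N/2}}$ if $|I|=N/2$. The Hodge dual of $e_I$ contains the volume element of $\bc^m$, so these elements of $\mathcal R$ are non-zero and pairwise non-proportional.

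Each $e_I$ is a relative invariant, and it is prime. Indeed, a proper factor would be a relative invariant in a spin module, and a spin module has no $\so_m$-fixed vector.

The {\it shape} of a monomial $e_{I_1}\cdots e_{I_k}$ is the diagram with columns $|I_1|,\ldots,|I_k|$. Call the monomial {\it balanced} if every $a$ occurs in the sets $I_j$ as often as $-a$. Call it {\it symmetric} if the multiset $\{I_j\}$ is stable under $I\mapsto-I$. Balanced monomials are $L$-invariant.

We claim that $V_\lambda^L$ is spanned by the balanced monomials of shapes $\lambda$ and $\lambda^\dagger$. Let $[\mu]$ be the $O(N)$-module with diagram $\mu$. If $\lambda\neq\lambda^\dagger$, then $[\lambda]$ and $[\lambda^\dagger]=[\lambda]\otimes\det$ both restrict to $V_\lambda$, and so
\[
V_\lambda^{SO(m)}=[\lambda]^{O(m)}\oplus[\lambda^\dagger]^{O(m)}.
\]
If $\lambda=\lambda^\dagger$, then $V_\lambda$ is one of two summands of $[\lambda]$ which are exchanged by $O(m)$, and $[\lambda]^{O(m)}$ projects onto $V_\lambda^{SO(m)}$.

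For $\mu\in\{\lambda,\lambda^\dagger\}$ consider the surjection $(\bc^N)^{\otimes|\mu|}\to[\mu]$ which factors through the tensor product of the exterior powers given by the columns. Since $[\mu]$ occurs in no lower tensor power, this map kills every tensor having the metric tensor $g_N$ as a factor. By the first fundamental theorem, the $O(m)$-invariant tensors are spanned by products of the $e_a$ and of $g_m=g_N-g_{2p}$. So $[\mu]^{O(m)}$ is the image of $(\bc^{2p})^{\otimes|\mu|}$. Taking the part of weight zero proves the claim.

A balanced monomial has admissible shape. Conversely, every admissible shape carries one. To see this, note that a set $J$ with $J\cap-J=\emptyset$ can be {\it padded} with pairs $\pm a$ to any size $i\equiv|J|\pmod2$ with $|J|\leq i\leq2p-|J|$. The padding can be done in more than one way if both inequalities are strict. Now pad $\emptyset$ for each even column, and pad $\{1\}$ and $\{-1\}$ for each pair of odd columns.

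Suppose that $\mu$ is admissible and not special. Then its short columns include one of the following collections, and each of these carries a balanced monomial which is not symmetric.
\begin{enumerate}
\item Two columns of equal parity and different lengths. Pad $\{1\},\{-1\}$ or $\{1,2\},\{-1,-2\}$.
\item Two columns of length $i$ with $3\leq i\leq2p-3$. Pad the same sets, using different pairs for the two columns.
\item Two odd columns and one even column. Pad $\{1\},\{2\},\{-1,-2\}$.
\item Three even columns, with $p\geq3$. Pad $\{1,-2\},\{2,-3\},\{3,-1\}$.
\end{enumerate}
The remaining columns form an admissible shape. By Lemma \ref{product}, $\lambda$ is mixed.

Suppose that $\mu$ is special. We check that every balanced monomial of shape $\mu$ is symmetric. Columns of length $2p$ may be ignored, and the case of one short column is clear. By passing to complements we may assume $i\in\{1,2\}$. The case $i=1$ is clear. A set of size two is either of the form $\{\pm a\}$ or is determined by its non-zero weight, which settles (b). In (c) the non-zero weights are $\pm(1,1)$ and $\pm(1,-1)$, so opposite ones occur equally often.

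Finally, $w$ fixes $e_Ie_{-I}$, and it multiplies $e_I$ by $(-1)^{|I|/2}$ when $I=-I$. Thus it multiplies a symmetric monomial of shape $\mu$ by $(-1)^{d(\mu)/2}$. The theorem follows. \hfill$\Box$

\medskip\noindent
{\it Proof of Theorem \ref{unitary}.}
Extend $V_\lambda$ to $GL_N$ with the centre acting trivially. Then $L$ may be replaced by $(\bc^*)^{2p}\times GL_m$. Let $e_J^*$ be the exterior products of the dual basis vectors. The $e_I$ and $e_J^*$ are pairwise non-proportional elements of fundamental modules, hence distinct primes.

The module $V_\lambda$ occurs in the mixed tensors of type $(|\alpha|,|\beta|)$ and in no lower type. So the preceding argument, with the identity tensor in place of $g_N$, shows that $V_\lambda^L$ is spanned by the monomials $\prod e_I\prod e_J^*$ in which the sets $I$ have shape $\alpha$, the sets $J$ have shape $\beta$, and both families have the same content. Here the content records how often each index occurs. Such a monomial exists exactly when no column is longer than $2p$, since we can then fill both diagrams column by column, running cyclically through the indices.

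Suppose that $\lambda$ is pure. By Lemma \ref{product}(ii), in each of these monomials the multiset of the sets $I$ is $w$-stable. The symmetric group $S_{2p}$ permutes the monomials, so this multiset is stable under all conjugates of $w$. These generate a transitive group, and therefore the content is constant.

Assume that a monomial contains a short $I$ and a short $J$. As the content is constant, we may permute the indices in the second family so that there are $a\in I\cap J$ and $b\notin I\cup J$. Replacing $a$ by $b$ in $I$ and $J$ gives an invariant monomial of non-constant content, a contradiction.

Finally, suppose that $\beta=(c^{2p})$; the other case is dual. Then the monomials correspond, compatibly with $w$, to the monomials $\prod e_I$ which span the zero weight space of the $GL_{2p}$-module with highest weight $\alpha-(c^{2p})$. For both groups, a monomial is an eigenvector precisely when its multiset is $w$-stable. Hence the two sets of eigenvalues coincide. \hfill$\Box$

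\section{The algebras $\so^*(2n)$}

Let $k=\lfloor n/2\rfloor$. Write $\bc^{2n}$ as the orthogonal sum of blocks $A_s\otimes B_s$, $1\leq s\leq k$, with $\dim A_s=\dim B_s=2$, and of one more plane if $n$ is odd. Then $\mf l$ is the sum of the $\spl(A_s)$, of Cartan subalgebras of the $\spl(B_s)$, and of $\so_2$ if $n$ is odd. The positive roots of the $\spl(B_s)$ are the strongly orthogonal roots $\gamma_s=\varepsilon_{2s-1}+\varepsilon_{2s}$. We take $w=w_1\cdots w_k$, where $w_s$ is a Weyl element of $SL(B_s)$.

For $n=4$, exchanging the first and fourth simple roots turns $L$ into the Levi subgroup for $\so(2,6)$. Theorem \ref{orthogonal} then says that no dominant $\mu\in Q$ is null, and that $\mu$ is pure if and only if at most one of the numbers
\[
\mu_3+\mu_4,\qquad \mu_2-\mu_3,\qquad \min(\mu_1-\mu_2,\mu_3-\mu_4) \eqno(1)
\]
is non-zero. Its sign is then $(-1)^{\mu_2-\mu_3}$. In particular $\eta_1+\eta_3$ and $\eta_2+\eta_4^+$ are mixed.

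Now let $n\geq5$. Let $\bc^8$ be the sum of the first two blocks and let $\mf l''=\mf l\cap\so_{2n-8}$. Write $\mu\prec\lambda$ if the $\so_8$-module $V_\lambda^{\mf l''}$ has a constituent with highest weight $\mu$. This relation is additive. The element $w_3\cdots w_k$ acts on the multiplicity space of $\mu$, so $\lambda$ is non-null or mixed whenever $\mu$ is. By a {\it column} we mean one of the weights $\eta_i$, $i<n$, or $\eta_n^\pm$.

\begin{lemma}\label{columns}
Let $\eta$ be a column of length $i$.

(i) If $a\in\{1,2,3\}$ and $i-a\in\{0,2,\ldots,2n-8\}$, then $\eta_a\prec\eta$.

(ii) Suppose that $n$ and $i$ are even and $i\geq4$. Then $\eta_3\prec\eta_1+\eta$. Also $\eta_4^+\prec\eta$, unless $n=6$ and $\eta=\eta_6^-$.
\end{lemma}
\begin{proof}
(i) Let $\omega\in\Lambda^2\bc^{2n-8}$ be non-degenerate and $\mf l''$-invariant. Then $\Lambda^i\bc^{2n}$ contains $\Lambda^a\bc^8\otimes\omega^{(i-a)/2}$. If $i=n$, a reflection of $\bc^8$ exchanges the two halves of $\Lambda^n\bc^{2n}$ and preserves the isomorphism class of this submodule. So each half contains a copy.

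(ii) Let $F$ and $F^*$ be the two $\mf l''$-stable planes in the third block. As in (i), $V_\eta$ contains a copy of $\Lambda^3\bc^8\otimes(F^*\wedge\omega^{(i-4)/2})$, which is non-zero because $i\leq n\leq2n-6$. Its $\so_8$-highest vectors form a copy of $F^*$. Take a basis $v_1,v_2$ of this copy dual to a basis $u_1,u_2$ of $F\subset V_{\eta_1}$. The element $u_1v_1+u_2v_2$ is $\mf l''$-invariant. It is non-zero since the prime $u_1$ divides neither $u_2$ nor, for reasons of degree, $v_2$. Hence $\eta_3\prec\eta_1+\eta$.

For the second assertion use $\Lambda^4\bc^8\otimes\omega^{(i-4)/2}$ if $i<n$. If $\eta=\eta_n^\pm$, use the extremal constituent $V_{\eta_4^+}\otimes V_{\eta_{n-4}^\pm}$ for $\so_8\oplus\so_{2n-8}$. Its second factor has an $\mf l''$-fixed vector by (i) if $n\geq10$, by the criterion (1) if $n=8$, and because $V_{\eta_2^+}=\spl(B_3)$ if $n=6$.
\end{proof}

\begin{lemma}\label{tworows}
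Let $n\geq6$ be even. Then $2\eta_1+\eta_2$ is mixed. If $n\geq8$, then $3\eta_2$ is mixed. If $n=6$, then $x\eta_2$ is pure of sign $(-1)^x$.
\end{lemma}
\begin{proof}
Let $X$ be the variety of linear maps $\bc^2\to\bc^{2n}$ with isotropic image. Then $\bc[X]$ is the sum of the $SO_{2n}\times SL_2$-modules $V_{(a,b,0,\ldots,0)}\otimes S^{a-b}\bc^2$, placed in degree $a+b$.

The invariants of $\prod SL(A_s)$ are generated by the quadratic functions in $\Lambda^2(B_s\otimes\bc^2)=S^2\bc^2\oplus S^2B_s$. These are the coefficients of the binary quadratic form $q_s$ pulled back from the block $s$, and three $SL_2$-invariant functions $b_s^+,b_s^0,b_s^-$ of weights $\gamma_s,0,-\gamma_s$. So $\bc[X]^L$ is generated by the coefficients of the $q_s$ and the $b_s^+b_s^-$, which $w$ fixes, and by the $b_s^0$, which $w$ negates. On $X$ we have $\sum q_s=0$, while $q_1,\ldots,q_{k-1}$ are arbitrary.

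The Jacobian of $q_1,q_2$ and the product $b_1^0q_1$ give both signs for $2\eta_1+\eta_2$. If $k\geq4$, then $\det(q_1,q_2,q_3)$ and $(b_1^0)^3$ give both signs for $3\eta_2$. If $k=3$, the $SL_2$-invariants of $q_1,q_2$ are generated by their scalar products. Every $L\times SL_2$-invariant of degree $2x$ is then a polynomial in the $b_s^0$ and in $w$-fixed functions of degree four, and so has sign $(-1)^x$.
\end{proof}

\noindent
{\it Proof of Theorem \ref{remaining} for $\so^*(2n)$.}
A dominant $\lambda\in Q$ is a sum of even columns and pairs of odd columns. If $n$ is odd, every even column $\eta_i$ is mixed. Indeed, let $\omega'$ be a non-degenerate $L$-invariant $2$-vector on the sum of the blocks and $\omega_0$ one on the remaining plane. Then $w\omega'=-\omega'$ and $w\omega_0=\omega_0$, so $(\omega')^{i/2}$ and $(\omega')^{i/2-1}\wedge\omega_0$ have opposite signs. With Lemma \ref{columns}(i), this shows that $\lambda$ is never null.

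Suppose that $\lambda$ is pure. If it had odd columns of lengths $i\leq j$ with $j\geq3$ and $i\leq2n-7$, their sum would be $\succ\eta_1+\eta_3$ and hence mixed. So all odd columns have length $1$, or else $n=5$ and all have length $5$. For odd $n$ this leaves only $2x\eta_1$ and, when $n=5$, $2x\eta_5^\pm$.

Let $n$ be even. By Lemmas \ref{columns}(ii) and \ref{tworows}, $2\eta_1+\eta$ is mixed for every even column $\eta$. By Lemma \ref{columns}, a sum of two even columns is $\succ\eta_2+\eta_4^+$, and so is mixed, unless each of them is $\eta_2$ or (for $n=6$) $\eta_6^-$.

For $n=6$ the weight $\eta_2+\eta_6^-$ is also mixed. To see this, take $0\neq v\in V_{\eta_6^-}^L$. By Lemma \ref{monotone}, $wv=-v$, so $v$ is not fixed by all the $SL(B_s)$. Thus $f=X_{-\gamma_s}v\neq0$ for some $s$, where $X_{\pm\gamma_s}$ are root vectors. The product in $\mathcal R$ of $f$ and the prime $X_{\gamma_s}\in\mf g=V_{\eta_2}$ is $L$-invariant and is not divisible by $X_{-\gamma_s}$. Now apply Lemma \ref{product}(ii).

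In view of Lemmas \ref{monotone} and \ref{tworows}, two families remain to be shown pure.

Let $n=5$ and $\lambda=2x\eta_5^\pm$. By the interlacing rule, the $\so_8$-constituents have highest weights $(2x,2x,2x,\mu_4)$. By (1), only the sign $+1$ occurs.

Let $n=6$ and $\lambda=x\eta_6^-$. The constituents for $\so_8\oplus\so_4$ are of the form
\[
V_{(x,x,\nu_1,-\nu_2)}\otimes V_{(\nu_1,\nu_2)}.\eqno(2)
\]
This is known (cf.\ \cite{okada}) and can be seen as follows. The module $V_\lambda$ consists of sections of a line bundle on a family of maximal isotropic subspaces. A general member meets $\bc^8$ in a plane $\Pi$ and is given by the graph of an anti-isometry $\Pi^\perp/\Pi\to\bc^4$. These members form an open $SO_8\times SO_4$-orbit. Its stabilizer contains $GL(\Pi)$, the unipotent radical of the stabilizer of $\Pi$ in $SO_8$, and a diagonal $SO_4$. Frobenius reciprocity gives (2), the sign of $\nu_2$ being read off from an extremal weight.

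The second factor in (2) has an $\mf l''$-fixed vector only if $\nu_1=\nu_2=j$, and then $w_3$ acts on it by $(-1)^j$. By (1), the first factor is pure of sign $(-1)^{x-j}$. So $\lambda$ is pure of sign $(-1)^x$. \hfill$\Box$

\section{Proof of Theorem \ref{remaining} in the exceptional cases}

We use the subgroups $H$ of \S\ref{subgroups}, and we read off the signs of their representations from Theorem \ref{orthogonal}. The decompositions of small modules quoted below are standard; see \cite{slansky}.

\medskip\noindent
{\it Case E IX.} Here $\mf h_0=\so(4,12)$. In Bourbaki's coordinates, written in reverse order,
\begin{gather*}
\varpi_1=(2),\quad \varpi_8=(1,1),\quad \varpi_7=(2,1^2),\quad \varpi_6=(3,1^3),\\
\varpi_5=(4,1^4),\quad \varpi_4=(5,1^5),\quad \varpi_2=\tfrac12(5,1^7),\quad \varpi_3=\tfrac12(7,1^6,-1).
\end{gather*}
Reflecting in the roots $\frac12(1^4,(-1)^4)$ and $\frac12(1^2,(-1)^6)$ shows that $\varpi_2$ and $\varpi_3$ are conjugate to $(2,1^4)$ and $(3,1^5)$. Also $2\varpi_1$ is conjugate to $(2^4)$, while $\varpi_1+\varpi_8=(3,1)$ and $3\varpi_8=(3,3)$.

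The extremal constituents now show that no fundamental weight is null, and that $\varpi_2,\ldots,\varpi_7$, $2\varpi_1$, $\varpi_1+\varpi_8$ and $3\varpi_8$ are mixed. By Lemma \ref{product}(i), only $0,\varpi_1,\varpi_8,2\varpi_8$ can be pure. These are pure for the split form.

\medskip\noindent
{\it Cases E VI and E VII.} In both cases $\mf h=\so_{12}\oplus\spl_2$. Write $(\mu;j)$ for $V_\mu\otimes S^j\bc^2$. If $\mu$ is non-null or mixed for the orthogonal factor, then so is $(\mu;0)$. In case E VII the same holds for $(\mu;2)$.

We have $U:=V_{\varpi_7}=U_1\oplus U_0$, where $U_1=(\eta_1;1)$ and $U_0$ is a half-spin module, and
\begin{align*}
\Lambda^2U_1&=(2\eta_1;0)\oplus(\eta_2;2)\oplus(0;0),&\Lambda^2U_0&=(\eta_4;0)\oplus(0;0),\\
S^2U_1&=(2\eta_1;2)\oplus(\eta_2;0)\oplus(0;2),&S^2U_0&=(\eta_6^+;0)\oplus(\eta_2;0).
\end{align*}
The modules with highest weights $\varpi_1,\varpi_3,\varpi_4,\varpi_5,\varpi_6,2\varpi_7$ are respectively
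\[
\mf g,\quad\Lambda^2\mf g/\mf g,\quad\Lambda^4U/\Lambda^2U,\quad\Lambda^3U/U,\quad\Lambda^2U/\bc,\quad S^2U/\mf g.
\]
The dominant weights in $Q$ are generated by $\varpi_1,\varpi_3,\varpi_4,\varpi_6$ and the sums $\varpi_i+\varpi_j$ with $i,j\in\{2,5,7\}$.

The mixed module $(\eta_1+\eta_3;0)$ occurs in $\Lambda^2\so_{12}$ and in $\Lambda^2U_1\otimes\Lambda^2U_0$. Hence it occurs in $V_{\varpi_3}$ and $V_{\varpi_4}$.

Next, $V_{\varpi_2}$ contains $(\eta_1;1)$ and $(\eta_3;1)$ by \cite{slansky}. So does $V_{\varpi_5}$, since both occur in $U_1\otimes\Lambda^2U_0$ and the first occurs again in $\Lambda^3U_1$. Let $i\in\{2,5\}$ and $j\in\{2,5,7\}$. Take standard bases $u_1,u_2$ and $v_1,v_2$ of the $\so_{12}$-highest vectors in $(\eta_3;1)\subset V_{\varpi_i}$ and $(\eta_1;1)\subset V_{\varpi_j}$. These are four distinct primes, so $u_1v_2-u_2v_1\neq0$. This element generates $(\eta_1+\eta_3;0)$, and $\varpi_i+\varpi_j$ is mixed.

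The three remaining generators are non-null, because
\begin{gather*}
V_{\varpi_1}\supset(\eta_2;0),\qquad V_{\varpi_6}\supset(2\eta_1;0),(\eta_4;0),(\eta_2;2),\\
V_{2\varpi_7}\supset(\eta_2;0),(\eta_6^+;0),(2\eta_1;2).
\end{gather*}
Additivity gives the following mixed constituents.
\begin{center}
\begin{tabular}{lll}
\toprule
$\lambda$ & E VI & E VII\\
\midrule
$\varpi_1+\varpi_6,\ \varpi_6+2\varpi_7$ & $(2\eta_1+\eta_2;0)$ & $(2\eta_1+\eta_2;0)$\\
$\varpi_1+2\varpi_7,\ 4\varpi_7$ & $(\eta_2+\eta_6^+;0)$ & $(2\eta_1+\eta_2;2)$\\
$2\varpi_6$ & $(2\eta_4;0)$ & $(2\eta_1+\eta_2;2)$\\
$3\varpi_1$ & $(3\eta_2;0)$ & \\
\bottomrule
\end{tabular}
\end{center}
\medskip
By Lemma \ref{monotone}, it only remains to prove that $x\varpi_1$ is pure for E VII.

For this, write
\[
\mf g=\so_8\oplus\bigoplus_{s=1}^3\spl(B_s)\oplus\bigoplus_{s<t}O_{st}\otimes B_s\otimes B_t,
\]
where $\dim B_s=2$ and the $O_{st}$ are the three $8$-dimensional irreducible $\so_8$-modules. Then $\mf l$ is the sum of $\so_8$ and the diagonal subalgebras of the $\spl(B_s)$. Take $w=w_1w_2w_3$, where $w_s=\exp(\pi\sqrt{-1}\,h_s/2)$ and $h_s\in\spl(B_s)$ is antidiagonal with eigenvalues $\pm1$.

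Apply Lemma \ref{normal} to the parabolic subgroup defined by $h_1$. Then $E$ is a line and $\cn=O_{12}\otimes B_2\oplus O_{13}\otimes B_3$. By separation of variables, $S(\bc^8\otimes B)$ is the tensor product of $S(S^2B)$ with the harmonic polynomials. These form the sum of the $V_{(a,b,0,0)}\otimes S^{a-b}B$, placed in degree $a+b$.

The $\so_8$-modules arising in this way from $O_{12}$ and from $O_{13}$ agree only when both are $V_{(a,a,0,0)}$. Hence, as a graded $SL(B_2)\times SL(B_3)$-module,
\[
S(\cn^*)^{\so_8}\cong S(S^2B_2)\otimes S(S^2B_3)\otimes\bc[f],
\]
with $S^2B_s$ in degree two and $f$ invariant of degree four. On the zero weight part in degree $2j$, both $w_2w_3$ and $w_1$ act by $(-1)^j$. So $w$ acts trivially there, and $x\varpi_1$ is pure. Its sign is $(-1)^x$ by Lemma \ref{product}(i).

\medskip\noindent
{\it Case E IV.} Let $A,B,C$ be three-dimensional spaces, the first two with bases $a_s$ and $b_s$. We use the model
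\begin{align*}
\mf g&=\spl(A)\oplus\spl(B)\oplus\spl(C)\oplus(A\otimes B\otimes C)\oplus(A\otimes B\otimes C)^*,\\
V_{\varpi_1}&=(A\otimes B^*)\oplus(B\otimes C^*)\oplus(C\otimes A^*).
\end{align*}
The weights $\chi_s$ of $x_s=a_s\otimes b_s^*$ sum to zero. The roots orthogonal to all of them form the Levi subsystem $D_4$. So we may take $\mf l$ to be spanned by the diagonal subalgebras $\mf t_A,\mf t_B$, by $\spl(C)$, and by the spaces $a_s\otimes b_s\otimes C$ and $a_s^*\otimes b_s^*\otimes C^*$. The restricted Weyl group permutes the $\chi_s$, and its longest element is a transposition. Thus we take $w=(-t,-t,1)$, where $t$ is the permutation matrix of $(1\,2)$.

The elements $x_s$, the dual elements $x_s^*$ and their exterior products are prime relative invariants. They have characters $\chi_1,\chi_2,\chi_3$ in degrees $\varpi_1$ and $\varpi_5$, and characters $-\chi_1,-\chi_2,-\chi_3$ in degrees $\varpi_3$ and $\varpi_6$. Call $\{\varpi_1,\varpi_5\}$ and $\{\varpi_3,\varpi_6\}$ the two {\it classes}. The dominant weights in $Q$ are generated by $\varpi_2$, $\varpi_4$, the sums of two weights from different classes, and the sums of three weights from one class.

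The weight $\varpi_2$ is mixed, since $w$ acts on $\mf g^L=\mf a$ as a reflection. For $\varpi_4$ we have the invariant $x_1\wedge x_2\wedge x_3$, of sign $-1$. For a sum from different classes, multiply the primes with characters $\chi_1$ and $-\chi_1$. By Lemma \ref{product}(ii) the sum is mixed.

For a sum of three weights from one class, multiply three primes with distinct characters. If the three weights are not all equal, we can give the indices $1$ and $2$ different degrees, and the sum is again mixed. If they are equal, the product has sign $+1$ for $3\varpi_1,3\varpi_6$ and sign $-1$ for $3\varpi_3,3\varpi_5$.

It follows that no dominant weight in $Q$ is null, and that only the weights $\lambda=3x\varpi_i+y\varpi_4$ of the table can be pure, with the signs stated there.

To prove that they are pure, let $u=a_1+a_2+a_3$ and let $A_0$ be the span of the differences $a_s-a_{s'}$. Let $P$ be defined by the element of $\spl(A)$ which is $2$ on $u$ and $-1$ on $A_0$. Its Levi algebra is $\mf{gl}(A_0)\oplus\spl(B)\oplus\spl(C)$, so $P$ corresponds to $\varpi_4$, and $w\in P$. We have
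\[
\mf g/\mf p=((A/\bc u)\otimes B\otimes C)\oplus((\bc u)^*\otimes B^*\otimes C^*)\oplus\mathrm{Hom}(\bc u,A/\bc u).
\]
The image of $\mf l$ contains the last two summands, and
\[
\cn=\bigoplus_s(A/\langle u,a_s\rangle)\otimes b_s\otimes C.
\]
Identify $A/\langle u,a_s\rangle$ with $\bc$ by $a\mapsto\det(u,a_s,a)$. Then $\cn\cong B\otimes C$, and $w$ acts through $-t\in SL(B)$. So $S(\cn^*)^{\spl(C)}=\bc[\det]$ is fixed by $\mf t_B$ and by $w$.

After replacing $V_\lambda$ by its dual if necessary, $\spl(C)$ acts trivially on $E$, and as an $\spl(B)$-module $E$ is $S^{3x}B$ or its dual. Thus $\dim E^{\mf t_B}=1$, and $\lambda$ is pure by Lemma \ref{normal}.

\medskip\noindent
{\it Case E III.} The simple roots of $L$ are numbered $3,4,5$, and those for E IV are numbered $2,3,4,5$. By Lemma \ref{monotone}, no dominant weight in $Q$ is null and only the weights $3x\varpi_i+y\varpi_4$ can be pure.

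Under $\mf h=\so_{10}\oplus\bc$ we have $V_{\varpi_1}=\bc_4\oplus S_1\oplus\bc^{10}_{-2}$. Here the subscripts give the central character, and $S$ is a half-spin module, so that $\Lambda^2S=V_{\eta_3}$. Hence $V_{\varpi_4}=\Lambda^3V_{\varpi_1}$ contains $(\eta_1+\eta_3)_0$. Also $V_{\varpi_3}=\Lambda^2V_{\varpi_1}$ contains $(\eta_1)_2$, $(\eta_3)_2$ and $(\eta_2)_{-4}$, so $V_{3\varpi_3}$ contains $(\eta_1+\eta_2+\eta_3)_0$. Both constituents are mixed for $\so(2,8)$. Therefore $\varpi_4$, $3\varpi_3$ and, by duality, $3\varpi_5$ are mixed.

The $H$-module $V_{3x\varpi_1}$ is generated from a line by an abelian nilradical, which is a half-spin module. By Schmid's decomposition of its symmetric algebra \cite{schmid}, every $\so_{10}$-constituent has highest weight $\frac a2\eta_5^\pm+b\eta_1$. Such a weight is null for $\so(2,8)$ if $a>0$, and it admits only the sign $+1$ if $a=0$. So $3x\varpi_1$ and $3x\varpi_6$ are pure of sign $+1$.

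\medskip\noindent
{\it Case F II.} Let $S$ be the spin module of $\mf h=\so_9$. Then
\[
V_{\varpi_4}=\bc\oplus\bc^9\oplus S,\qquad \mf g=V_{\eta_2}\oplus S,\qquad \Lambda^2S=V_{\eta_2}\oplus V_{\eta_3}.
\]
So $V_{\eta_2}$ occurs in $V_{\varpi_1}=\mf g$, in $V_{\varpi_2}=\Lambda^2\mf g/\mf g$ and in $V_{\varpi_3}=\Lambda^2V_{\varpi_4}/\mf g$. Hence $(-1)^{c_1+c_2+c_3}\in\Sigma(\lambda)$ for all $\lambda$.

Both $V_{\varpi_3}$ and $V_{\varpi_4}$ contain $\bc^9$. Multiplying the relative invariant $e_1$ of the first copy by $e_{-1}$ of the second shows that $\varpi_3+\varpi_4$ is mixed.

Suppose now that $c_3c_4=0$. Write $\bc^9=\bc^2\oplus\bc^7$, so that $\mf l=\so_2\oplus\so_7$. Choose orthonormal pairs $u_1,u_2\in\bc^2$ and $v_1,v_2\in\bc^7$. Let $\Pi$ be the isotropic plane with basis $u_j+\sqrt{-1}\,v_j$. The span of the $u_j-\sqrt{-1}\,v_j$ is dual to $\Pi$, and this embeds $\mf{gl}(\Pi)\oplus\so_5$ in $\so_9$.

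The identity $h\in\mf{gl}(\Pi)$ is the coroot of a long root. It defines a parabolic subgroup $P$ with Levi algebra $\bc h\oplus\mf{sp}_6$, in which $\spl(\Pi)\oplus\so_5$ is $\mf{sp}_2\oplus\mf{sp}_4$. The $L$-orbit of $\Pi$ is open in the variety of isotropic planes. So $\cn$ is the $(-1)$-eigenspace of $h$ on $S$, which is the standard $\mf{sp}_4$-module with trivial action of $\spl(\Pi)$.

The algebra $\mf l\cap\mf p$ contains $\mf{sp}_4$ and $\so_2\subset\spl(\Pi)$. With $h'=\mathrm{diag}(1,-1)\in\spl(\Pi)$ we may take
\[
w=\exp(\pi\sqrt{-1}\,(h-h')/2),
\]
because this element negates $u_2,v_2$ and fixes their orthogonal complement.

The $\mf{sp}_6$-module $E$ has highest weight $(a,b,c)$ with $a-b=c_4$ and $b-c=c_3$. By the symplectic branching rule \cite{lepowsky}, the multiplicity space of $S^k\bc^4$ in $E$ vanishes unless $c\leq k\leq a$. In that range it is the $\spl(\Pi)$-module
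\[
S^{a-\max(b,k)}\Pi\otimes S^{\min(b,k)-c}\Pi.
\]
This equals $S^j\Pi$, where $j=a-k$ if $c_3=0$ and $j=k-c$ if $c_4=0$. It has an $\so_2$-fixed vector only when $j$ is even. On the corresponding line in $E\otimes S^k(\cn^*)$, $w$ acts by $(-1)^{j/2}(\sqrt{-1})^k$ times a scalar depending only on $E$. This number is unchanged when $k$ changes by $2$. By Lemma \ref{normal}, $\lambda$ is pure. \hfill$\Box$

\section{Appendix: The theorem of Le Floch and Smilga}

Suppose that $\mf g_0$ is split. By \cite{ls}, every dominant weight in $Q$ is mixed, apart from $0$ and an explicit list of pure weights. For the types which occur in Theorems \ref{unitary} and \ref{remaining} the list is as follows, with signs in parentheses. In type $D_n$, the entry $\eta_n$ stands for both $\eta_n^\pm$.

\begin{center}
\begin{tabular}{ll}
\toprule
type & non-zero pure weights\\
\midrule
$A_{2p-1}$ & $2px\varpi_1,\ 2px\varpi_{2p-1}$ $((-1)^{px})$; if $p=2$, also $2x\varpi_2$ $(+1)$\\
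$D_n$, $n\geq5$ odd & $2x\eta_1$ $(+1)$\\
$D_n$, $n\geq6$ even & $2x\eta_1,\ 2\eta_2$ $(+1)$; $\eta_i$ with $i$ even $((-1)^{i/2})$\\
$E_6$ & none\\
$E_7$ & $\varpi_1,\ 2\varpi_7$ $(-1)$; $2\varpi_1,\ \varpi_6$ $(+1)$\\
$E_8$ & $\varpi_8$ $(-1)$; $\varpi_1,\ 2\varpi_8$ $(+1)$\\
$F_4$ & $\varpi_1$ $(-1)$; $2\varpi_1,\ \varpi_4,\ 2\varpi_4$ $(+1)$\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
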